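\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\FF}{\mathbf{F}_2}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sq}{\mathrm{Sq}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{$\eta$-invariants, flat bundles and holomorphic modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed spin manifold of dimension $4m-1$, twist the Dirac operator by the Witten bundle and by a flat bundle with finite holonomy of exponent $N$. We prove that its reduced $\eta$-invariant differs from a holomorphic modular form of weight $2m$ and level $\mathrm{lcm}(2,N)$ by an integral series. The series can be taken even when the twisted spinors are quaternionic. For the trivial flat bundle, this proves both conjectures of Han and Zhang in dimension $8n+3$, with holomorphic forms in place of meromorphic ones. The modulus $2$ is optimal in every dimension $8n+3$, and the level is optimal when $N$ is prime to $6$.
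\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X$ be a Riemannian manifold. For $\tau$ in the upper half-plane, put $q=e^{2\pi\ii\tau}$ and $t=q^{1/2}$. With $\widetilde T=T_\CC X-\dim X$, the Witten bundle \cite{W} is
\begin{equation}
\Theta_q=\Theta_q(TX)=\bigotimes_{u\ge1}S_{q^u}(\widetilde T)\otimes\bigotimes_{v\ge1}\Lambda_{-q^{v-1/2}}(\widetilde T)=\sum_{i\ge0}\Theta^{(i)}t^i .
\end{equation}
Its coefficients are complexified virtual real bundles, with connections induced by the Levi-Civita connection.

Suppose that $X$ is closed, spin and odd dimensional. For a Hermitian bundle $E$ with Hermitian connection, let $D_X^E$ be the twisted Dirac operator, and let $\oeta(D_X^E)=\frac12(\eta(D_X^E)+\dim\ker D_X^E)$ be its reduced $\eta$-invariant \cite{APS}. Extending additively, we obtain a series
\begin{equation}
\oeta\big(D_X^{\Theta_q\otimes E}\big)=\sum_{i\ge0}\oeta\big(D_X^{\Theta^{(i)}\otimes E}\big)\,t^i\in\RR[[t]].
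\end{equation}

Let $\dim X=4m-1$ and $E=\CC$. Han and Zhang \cite[Theorem 1.1]{HZ} proved that this series is congruent modulo $\ZZ[[t]]$ to a meromorphic modular form of weight $2m$ over $\Gamma^0(2)$. Bunke \cite[Theorem 13.9]{Bu} used his universal $\eta$-invariant to show that the form can be taken holomorphic. This is the strongest earlier result known to us. In dimension $8n+3$, Han and Zhang conjectured that their congruence holds modulo $2\ZZ[[t]]$, and they made a companion conjecture for $\ZZ/k$-manifolds \cite[Conjectures 4.1 and 4.2]{HZ}.

We prove these conjectures as a special case of a theorem with flat coefficients. Such coefficients force the level to grow. For $N\ge1$, set
$$\Gamma^0(2;N)=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\ZZ)\ \middle|\ 2\mid b,\quad N\mid 2c,\quad a\equiv d\equiv1 \bmod N\right\}.$$
In the variable $\sigma=\tau/2$, for which $t=e^{2\pi\ii\sigma}$, this is the group $\Gamma_1(\mathrm{lcm}(2,N))$. Let $\MM_k(N)\subset\CC[[t]]$ be the space of modular forms of weight $k$ over $\Gamma^0(2;N)$ that are holomorphic on the upper half-plane and at every cusp. Then $\MM_k:=\MM_k(1)=\MM_k(2)$ is the corresponding space for $\Gamma^0(2)$.

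\begin{theorem}\label{main}
Let $X$ be a closed spin Riemannian manifold. Let $\widetilde X\to X$ be a principal bundle for a finite group $\Pi$ with $g^N=1$ for all $g\in\Pi$. Let $F=\widetilde X\times_\Pi U$ be the flat bundle given by a unitary representation $U$ of $\Pi$.
\begin{enumerate}
\item[(i)] If $\dim X=4m-1$, then
$$\oeta\big(D_X^{\Theta_q\otimes F}\big)\in\MM_{2m}(N)+\ZZ[[t]].$$
\item[(ii)] If moreover $m$ is odd and $U$ is real, or $m$ is even and $U$ is quaternionic, then
$$\oeta\big(D_X^{\Theta_q\otimes F}\big)\in\MM_{2m}(N)+2\ZZ[[t]].$$
\item[(iii)] If $\dim X=4m+1$ and $N\ge3$, then
$$\oeta\big(D_X^{\Theta_q\otimes F}\big)\in\MM_{2m+1}(N)+\ZZ[[t]].$$
\end{enumerate}
\end{theorem}

The level does not depend on the dimension of $X$ or on the rank of $F$. For the trivial group, (i) is Bunke's theorem, and (ii) gives the two conjectures in a stronger form.

\begin{cor}\label{conj}
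{\rm(i)} For every closed spin Riemannian manifold $X$ of dimension $8n+3$, one has $\oeta(D_X^{\Theta_q})\in\MM_{4n+2}+2\ZZ[[t]]$.

{\rm(ii)} For every compact spin $\ZZ/k$-manifold $Y$ of dimension $8n+4$, the Atiyah--Patodi--Singer index of $D_{Y,+}^{\Theta_q}$ is congruent modulo $2k\ZZ[[t]]$ to an element of $\MM_{4n+2}\cap2\ZZ[[t]]$. Thus a holomorphic modular form represents the mod $2k$ index of \cite[Section 3]{Z}.
\end{cor}

The next result shows that the modulus and the level cannot be improved in general.

\begin{theorem}\label{sharp}
{\rm(i)} For every $n\ge0$ there is a closed spin Riemannian manifold $X$ of dimension $8n+3$ such that $\oeta(D_X^{\Theta_q})\notin\MM_{4n+2}+c\,\ZZ[[t]]$ for every integer $c>2$.

{\rm(ii)} Let $m\ge1$ and let $N$ be prime to $6$. There is a closed spin Riemannian manifold $X$ of dimension $4m-1$, with a flat line bundle $L$ of holonomy $\ZZ/N$, such that $\oeta(D_X^{\Theta_q\otimes L})\in\MM_{2m}(N')+\ZZ[[t]]$ if and only if $N\mid N'$.
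\end{theorem}

If no bound on the level is required, we can say exactly which twists are allowed.

\begin{theorem}\label{crit}
Let $X$ be a closed spin Riemannian manifold of dimension $4m-1$, and let $E$ be any Hermitian bundle of rank $r$ with Hermitian connection. Then $\oeta(D_X^{\Theta_q\otimes E})$ belongs to $\MM_{2m}(N)+\ZZ[[t]]$ for some $N$ if and only if
$$\rho_q(X,E):=\oeta\big(D_X^{\Theta_q\otimes E}\big)-r\,\oeta\big(D_X^{\Theta_q}\big)$$
has rational coefficients.
\end{theorem}

The proof of Theorem \ref{main} has two ingredients. The first is a power series $J$ of Adams operations. It fixes every flat bundle with holonomy of exponent $N$, and it turns an arbitrary bundle into one whose Chern character is modular of level $N$. So the extension of $F$ to a bounding manifold need not be flat. The theta quotient defining $J$ is of the kind used in Hirzebruch's genera of level $N$ \cite{HBJ}, which Bunke and Naumann \cite{BN} combined with $\eta$-invariants to study the $f$-invariant.

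The second ingredient is a boundary theorem that respects real and quaternionic structures. We take from \cite{HZ} the device of multiplying $X$ by an auxiliary manifold and dividing by its genus. Our auxiliary manifold is a Bott manifold, and we choose the null-bordisms so that the division creates no poles. That the torsion in $\Omega^{\rm Spin}_{4m-1}$ is invisible to $K$-theory is also the point of Bunke's argument \cite[Lemma 13.1]{Bu}. Our proof relies on the Anderson--Brown--Peterson theorem \cite{ABP}, so it is not the purely analytic proof asked for in \cite{HZ}.

Section 2 constructs the modular operations, and Section 3 proves the boundary theorem. Theorem \ref{main}, Corollary \ref{conj} and Theorem \ref{crit} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Adams Operations and Modular Forms}

For a Riemannian manifold $M$, put
$$\Phi(M)=\widehat A(TM,\nabla^{TM})\ch(\Theta_q(TM),\nabla^{\Theta_q(TM)}).$$
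The component of $\Phi(M)$ of degree $4j$ is a polynomial in the Pontryagin forms with coefficients in $\MM_{2j}$, and the other components vanish (see \cite{HBJ,Liu}). The bundle $\Theta_q$ is multiplicative under direct sums, and is unchanged when a trivial summand is added. For $M$ closed and spin, the elliptic genus $\varphi(M)=\int_M\Phi(M)$ lies in $\ZZ[[t]]$ and has constant term $\widehat A(M)$.

Fix $N\ge3$. Set
$$\vartheta(w)=(1-w)\prod_{n\ge1}(1-wt^{Nn})(1-w^{-1}t^{Nn}),\qquad T_b(w)=\vartheta(wt^b)\quad(b=0,1,2).$$
Since $N\geq3$, both $T_1$ and $T_2$ lie in $1+t\,\ZZ[w^{\pm1}][[t]]$. We may therefore define two elements of $\ZZ[y^{\pm1}][[t]]$:
\begin{align}
J(y)&=y\,\frac{T_2(y^N)\,T_1(1)}{T_1(y^N)\,T_2(1)}=\sum_{k\in\ZZ}c_k\,y^k,\\
I(y)&=-\frac{T_0(y)}{\prod_{n\ge1}(1-t^{Nn})^2}\cdot\frac{T_2(y)\,T_1(1)^2}{T_1(y)^2\,T_2(1)}=\sum_{k\in\ZZ}d_k\,y^k .
\end{align}
Here $c_k,d_k\in\ZZ[[t]]$, and each power of $t$ involves only finitely many $k$. The series $I$ will be used only in dimension $4m+1$. Put $\alpha_j=\sum_kk^jc_k$ and $\beta_j=\sum_kk^jd_k$. These are the $j$-th derivatives of $J(e^x)$ and $I(e^x)$ at $x=0$. By construction,
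\begin{equation}\label{ck}
c_k=0\ \text{ unless }k\equiv1\bmod N,\qquad \alpha_0=1,\qquad\beta_0=0,\qquad\beta_1=1.
\end{equation}

\begin{lemma}\label{taylor}
One has $\alpha_j\in\MM_j(N)$ and $\beta_{j+1}\in\MM_{j}(N)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Let $u=2\pi\ii\sigma$, and let $\zeta$ be the Weierstrass zeta function of the lattice $\Lambda=2\pi\ii(\ZZ+N\sigma\ZZ)$. The product formula for the Weierstrass sigma function gives
$$\zeta(z)=\mu z-\tfrac12+\tfrac{d}{dz}\log\vartheta(e^z),$$
with $\mu$ independent of $z$. From $\vartheta(t^Nw)=-w^{-1}\vartheta(w)$ we get $\zeta(z+Nu)-\zeta(z)=\mu Nu-1$. Hence
\begin{equation}\label{zb}
\begin{split}
\zeta_b(z)&:=\zeta(z+bu)-\tfrac1N\big(\zeta(z+Nbu)-\zeta(z)\big)\\
&\phantom{:}=\mu z-\tfrac12+\tfrac bN+\tfrac d{dz}\log T_b(e^z).
\end{split}
\end{equation}

Quasi-periods are additive, so $\zeta_b$ depends only on $\Lambda$ and on the $N$-torsion point $bu$ of $\CC/\Lambda$. It is homogeneous of degree $-1$ in $(z,u,\Lambda)$. The action of $\Gamma_1(N)$ on $\sigma$ divides the pair $(\Lambda,u\bmod\Lambda)$ by the factor of automorphy. Thus, for $j\ge1$, the coefficient of $z^{j-1}$ in $\zeta_b$ has weight $j$ over $\Gamma_1(N)$.

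These coefficients are classical holomorphic Eisenstein series, evaluated at $N\sigma$. For $b=1,2$ they are Hecke's series of weight one and constant multiples of the division values $\wp^{(j-2)}(bu)$. For $b=0$ they are zero or series of level one and even weight at least $4$. In particular they are holomorphic at all cusps, and they lie in $\MM_j(N)$.

Finally, \eqref{zb} gives
$$\tfrac d{dx}\log J(e^x)=N(\zeta_2-\zeta_1)(Nx),\qquad
\tfrac d{dx}\log I(e^x)=(\zeta_0-2\zeta_1+\zeta_2)(x).$$
So $\log J(e^x)$ and $\log(I(e^x)/x)$ vanish at $x=0$, and their coefficients of $x^j$ lie in $\MM_j(N)$. Exponentiating proves the lemma.
\end{proof}

Let $G$ be a compact Lie group with complex representation ring $R(G)$. For $k\in\ZZ$, the Adams operation $\psi^k$ on $R(G)$ is determined by $\chi_{\psi^kV}(g)=\chi_V(g^k)$. Define
$$J(V)=\sum_kc_k\,\psi^kV,\qquad I(V)=\sum_kd_k\,\psi^kV\qquad\text{in }R(G)[[t]].$$
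By \eqref{ck}, if $h:\Pi\to G$ is a homomorphism from a finite group of exponent dividing $N$, then
\begin{equation}\label{fix}
h^*J(V)=h^*V\qquad\text{in }R(\Pi)[[t]].
\end{equation}

When a principal $G$-bundle with connection is given, we also write $V$ for the associated virtual bundle with connection. Let $\ch_j(V)$ be the component of degree $2j$ of its Chern character form. Then $\ch_j(\psi^kV)=k^j\ch_j(V)$ as differential forms, so
$$\ch J(V)=\sum_j\alpha_j\ch_j(V),\qquad \ch I(V)=\sum_j\beta_j\ch_j(V).$$
Adding weights and using Lemma \ref{taylor}, we obtain the following.

\begin{prop}\label{forms}
Let $Y$ be a compact oriented Riemannian manifold of dimension $4m$, possibly with boundary, carrying a principal $G$-bundle with connection. For $V,V'\in R(G)$,
\begin{gather*}
\int_Y\Phi(Y)\ch J(V)\in\MM_{2m}(N),\\
\int_Y\Phi(Y)\ch J(V)\ch I(V')\in\MM_{2m-1}(N).
\end{gather*}
\end{prop}

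\section{A Boundary Theorem}

In this section $G$ is a finite product, possibly empty, of groups of the form $U(2s+1)$, $Sp(s)$ and $SO(3)$. Put $W=M\mathrm{Spin}\wedge BG_+$, so that $\pi_*W=\Omega_*^{\rm Spin}(BG)$. Cohomology has coefficients in $\FF$.

\begin{lemma}\label{EM}
For each $m\ge1$ there are a finite wedge $\mathcal H$ of copies of $\Sigma^{4m-1}H\FF$ and a map $\iota:\mathcal H\to W$ which is surjective on $\pi_{4m-1}$.
\end{lemma}

\begin{proof}
Both $\Omega_*^{\rm Spin}[\frac12]$ and $H_*(BG;\ZZ[\frac12])$ are free over $\ZZ[\frac12]$ and concentrated in even degrees. By the Atiyah--Hirzebruch spectral sequence, $\pi_{4m-1}W$ is a finite $2$-group.

Let $\A$ be the Steenrod algebra and $\A_1$ the subalgebra generated by $\Sq^1$ and $\Sq^2$. Let $\mathcal E\subset\A_1$ be the exterior algebra on $Q_0=\Sq^1$ and $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$. Consider the $\A_1$-modules
$$\FF,\qquad\mathcal K=\Sigma^2\A_1/\A_1\Sq^3,\qquad\mathcal C=\A_1\otimes_{\mathcal E}\FF.$$
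Their groups $\mathrm{Ext}_{\A_1}(-,\FF)$ are the well-known Adams $E_2$-terms of $ko$, $ko\langle2\rangle$ and $ku$. They vanish in all stems congruent to $3$ modulo $4$ (see \cite{BC}).

Call a bounded below $\A_1$-module of finite type \emph{admissible} if it is a direct sum of free modules and of modules $\Sigma^{4i}\FF$, $\Sigma^{4i}\mathcal K$, $\Sigma^{2i}\mathcal C$. Up to free summands,
$$\mathcal K\otimes\mathcal K\cong\Sigma^8\FF,\qquad\mathcal C\otimes\mathcal K\cong\Sigma^4\mathcal C,\qquad\mathcal C\otimes\mathcal C\cong\mathcal C\oplus\Sigma^2\mathcal C.$$
The first relation is in \cite{AP}, and the others follow from $\mathcal C\otimes M\cong\A_1\otimes_{\mathcal E}M$. So tensor products of admissible modules are admissible. We check that $H^*BG$ is admissible, one factor at a time. These computations are standard; compare \cite{BG}.

\smallskip
(a) $H^*BSp(s)$ is concentrated in degrees divisible by $4$, so it is a sum of modules $\Sigma^{4i}\FF$.

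\smallskip
(b) On $H^*BU(2s+1)$, the operation $\Sq^1$ is zero and $\Sq^2$ is a derivation of square zero. The module is therefore a sum of copies of $\Sigma^{2i}\mathcal C$ and of trivial modules, the latter being counted by the $\Sq^2$-homology. For the Chern classes, $\Sq^2c_1=c_1^2$ and $\Sq^2c_{2i}=c_{2i+1}+c_1c_{2i}$. Thus, as a complex,
$$H^*BU(2s+1)=\FF[c_1]\otimes\bigotimes_{i=1}^s\FF[c_{2i},\Sq^2c_{2i}].$$
Its homology $\FF[c_2^2,\dots,c_{2s}^2]$ lies in degrees divisible by $8$.

\smallskip
(c) In $H^*BSO(3)=\FF[w_2,w_3]$, the class $w_2$ generates a copy of $\mathcal K$ with basis $w_2,w_3,w_2^2,w_2w_3,w_3^2$. Multiplication by $w_2^4$ is $\A_1$-linear, so $M'=\FF[w_2^4]\otimes(\FF\oplus\mathcal K)$ is an admissible submodule. We have
$$Q_0(w_2^aw_3^b)=a\,w_2^{a-1}w_3^{b+1},\qquad Q_1(w_2^aw_3^b)=(a+b)\,w_2^aw_3^{b+1}.$$
For either differential, the classes $w_2^{2i}$ form a basis of the homology, both of $M'$ and of the whole module. So the quotient by $M'$ is acyclic for $Q_0$ and $Q_1$. By the Adams--Margolis criterion \cite{AM} it is free, and hence it splits off.

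\smallskip
By \cite{ABP}, $H^*M\mathrm{Spin}\cong\A\otimes_{\A_1}M_0$, where $M_0$ is a sum of free modules and of modules $\Sigma^{8i}\FF$ and $\Sigma^{8i}\mathcal K$. Hence
$$H^*W\cong\A\otimes_{\A_1}(M_0\otimes H^*BG),$$
and $M_0\otimes H^*BG$ is admissible. In the resulting decomposition of $H^*W$, let $P$ be the sum of the finitely many free summands generated in degree $4m-1$. Let $R$ be the sum of the other summands. By change of rings, $\mathrm{Ext}_\A(R,\FF)$ vanishes in stem $4m-1$.

Margolis \cite{Ma} proved that, for a bounded below spectrum $W$ of finite type, the map $[\Sigma^iH\FF,W]\to\mathrm{Hom}_\A(H^*W,\Sigma^i\A)$ is bijective. So the projection $H^*W\to P$ is induced by a map $\iota:\mathcal H\to W$, with $\mathcal H$ as in the statement. The cofibre $W'$ of $\iota$ has cohomology $R$. By the Adams spectral sequence, $\pi_{4m-1}W'$ is finite of odd order. The cokernel of $\pi_{4m-1}(\iota)$ is a $2$-group that embeds in $\pi_{4m-1}W'$, so it is zero.
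\end{proof}

Fix a Bott manifold $B$, that is, a closed spin Riemannian $8$-manifold with $\widehat A(B)=1$ and signature $0$. Its only Stiefel--Whitney numbers that could be nonzero are $w_4^2[B]$ and $w_8[B]$. By Wu's formula both equal the Euler characteristic modulo $2$, which has the parity of the signature. So $[B]$ has zero Hurewicz image in $H_8(M\mathrm{Spin};\FF)$.

\begin{theorem}\label{bdry}
Let $X$ be a closed spin manifold of dimension $4m-1$ with a principal $G$-bundle. There are compact spin manifolds $Y$ and $Z$ with principal $G$-bundles such that
$$\partial Y=X\sqcup X,\qquad\partial Z=X\times B,$$
and such that the closed manifold $(Y\times B)\cup-(Z\sqcup Z)$ is zero in $\Omega^{\rm Spin}_{4m+8}(BG)$. Here the bundles on the products are pulled back from the first factor.
\end{theorem}

\begin{proof}
By Lemma \ref{EM}, the class of $X$ is $\iota\circ x$ for some $x:S^{4m-1}\to\mathcal H$. Since $2x=0$, the map $x$ extends to a map $\bar x:C\to\mathcal H$ on the Moore spectrum $C=S^{4m-1}\cup_2e^{4m}$. Represent the attaching map by a pinch map followed by a fold. The Pontryagin--Thom construction for $\iota\bar x$ then gives $X$ on the bottom cell, and a manifold $Y$ with $\partial Y=X\sqcup X$ on the top cell.

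The pair $(Y\times B,X\times B)$ corresponds to the composite
$$S^8\wedge C\xrightarrow{1\wedge\bar x}S^8\wedge\mathcal H\xrightarrow{[B]\wedge1}M\mathrm{Spin}\wedge\mathcal H\xrightarrow{1\wedge\iota}M\mathrm{Spin}\wedge W\longrightarrow W.$$
As $\mathcal H$ is an $H\FF$-module, the second arrow factors through the smash product of $\mathcal H$ with the Hurewicz image $S^8\to M\mathrm{Spin}\wedge H\FF$ of $[B]$. It is therefore null, and the composite extends over the cone on $S^8\wedge C$.

Apply transversality to this extension. The cone on the bottom cell gives $Z$. The cone on the top cell gives a null-bordism of $(Y\times B)\cup-(Z\sqcup Z)$.
\end{proof}

We now pass to $\eta$-invariants. If $M$ is a closed even dimensional spin manifold, separation of variables gives
\begin{equation}\label{prod}
\oeta\big(D_{X\times M}^{E\boxtimes E'}\big)=\oeta(D_X^E)\,\mathrm{Ind}(D_{M,+}^{E'})+\dim\ker D_X^E\cdot\dim\ker D_{M,-}^{E'}.
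\end{equation}

Give $X$ a metric, and give its $G$-bundle a connection. Extend these data from $X\sqcup X$ to $Y$, and from the Riemannian product $X\times B$ to $Z$, with product structure near the boundaries.

\begin{prop}\label{eta}
For every $V\in R(G)[[t]]$,
\begin{equation}\label{half}
\oeta\big(D_X^{\Theta_q\otimes V}\big)\equiv\frac12\int_Y\Phi(Y)\ch V\pmod{\kappa\,\ZZ[[t]]}
\end{equation}
with $\kappa=1$. One may take $\kappa=2$ if $m$ is odd and the coefficients of $V$ are differences of real representations, or if $m$ is even and they are differences of quaternionic representations.
\end{prop}

\begin{proof}
By linearity we may assume that $V$ is a representation. Spinors are quaternionic in dimensions $3,4$ modulo $8$ and real in dimensions $7,0$ modulo $8$. In the cases with $\kappa=2$, the twisted Dirac operators on $X$, $X\times B$ and $Z$ therefore commute with a quaternionic structure. So do the spectral projections defining the Atiyah--Patodi--Singer boundary condition on $Z$. In all cases, then, the kernel dimensions on $X$ and the indices on $Z$ are divisible by $\kappa$.

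Formula \eqref{prod} and the index theorem of \cite{APS} now give
$$\varphi(B)\,\oeta\big(D_X^{\Theta_q\otimes V}\big)\equiv\oeta\big(D_{X\times B}^{\Theta_q\otimes V}\big)\equiv\int_Z\Phi(Z)\ch V\pmod{\kappa\,\ZZ[[t]]}.$$
The characteristic numbers of $(Y\times B)\cup-(Z\sqcup Z)$ vanish by Theorem \ref{bdry}. Hence we have the exact equality
$$2\int_Z\Phi(Z)\ch V=\varphi(B)\int_Y\Phi(Y)\ch V.$$
Since $\varphi(B)\in1+t\ZZ[[t]]$ is a unit of $\ZZ[[t]]$, we may cancel it to obtain \eqref{half}.
\end{proof}

\begin{remark}
The index theorem on an arbitrary null-bordism of $X\sqcup X$ gives \eqref{half} only modulo $\frac\kappa2\ZZ[[t]]$. The choice of $Y$ in Theorem \ref{bdry} recovers the missing factor $2$ for all $V$ at once.
\end{remark}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (i) and (ii), so $\dim X=4m-1$.

\smallskip
\emph{Step 1: real line bundles, and $N\le2$.}
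Apply Proposition \ref{eta} with $G$ trivial and $V=1$. It shows that $\oeta(D_X^{\Theta_q})$ is congruent to $\frac12\int_Y\Phi(Y)\in\MM_{2m}$ modulo $\ZZ[[t]]$, and modulo $2\ZZ[[t]]$ if $m$ is odd.

Twisting by a flat real line bundle $\lambda$ amounts to changing the spin structure. So $\oeta(D_X^{\Theta_q\otimes\lambda})$ is also congruent to an element of $\MM_{2m}$, with the same modulus.

If $N\le2$, then $\Pi$ is an elementary abelian $2$-group, and $F$ is a sum of complexified flat real line bundles. If $U$ is quaternionic, each character occurs in it with even multiplicity. This proves (i) and (ii) for $N\le2$. From now on $N\ge3$.

\smallskip
\emph{Step 2: the basic congruence.}
Suppose that $U=h^*V$, where $h:\Pi\to G$ is a homomorphism to a group as in Section 3 and $V\in R(G)$. Give $\widetilde X\times_\Pi G$ its flat connection, and take $Y$ as in Theorem \ref{bdry}. By \eqref{fix}, $J(V)$ and $F$ agree on $X$ as series of virtual \emph{flat} bundles. So Propositions \ref{eta} and \ref{forms} give
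\begin{equation}\label{basic}
\oeta\big(D_X^{\Theta_q\otimes F}\big)=\oeta\big(D_X^{\Theta_q\otimes J(V)}\big)\equiv\frac12\int_Y\Phi(Y)\ch J(V)\in\MM_{2m}(N).
\end{equation}
The congruence holds modulo $\ZZ[[t]]$. It holds modulo $2\ZZ[[t]]$ if $\psi^kV$ has the type required in Proposition \ref{eta} for every $k\equiv1\bmod N$.

Let $r=\dim U$. If $r$ is odd, take $G=U(r)$ and let $V$ be the standard representation. If $r$ is even, map $\Pi$ to $G=U(r+1)$ by $U\oplus\CC$, and let $V$ be the standard representation minus $1$. This proves (i).

\smallskip
\emph{Step 3: $m$ even and $U$ quaternionic.}
For odd $N$ we have $\Gamma^0(2;N)=\Gamma^0(2;2N)$, so we may assume that $N$ is even. Take $G=Sp(r/2)$, with $V$ the standard representation. Every $k\equiv1\bmod N$ is odd, so $\chi_{\psi^kV}(-g)=-\chi_{\psi^kV}(g)$. Thus $\psi^kV$ is an integral combination of irreducible representations on which the central element $-1$ acts as $-1$. These representations of $Sp(r/2)$ are quaternionic \cite[Chapter VI]{BtD}. Hence \eqref{basic} holds modulo $2\ZZ[[t]]$.

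\smallskip
\emph{Step 4: $m$ odd and $U$ real.}
By Serre's induction theorem \cite{Se}, every real representation of a finite group is an integral combination of representations induced from real representations of dimension $1$ or $2$ of subgroups.

Suppose that $U$ is induced from a representation $U'$ of $\Pi'\subset\Pi$. Give $X'=\widetilde X/\Pi'$ the metric and spin structure pulled back from $X$, and let $F'$ be the flat bundle on $X'$ defined by $U'$. Then $F$ is the direct image of $F'$, and the corresponding twisted Dirac operators on $X$ and $X'$ are unitarily equivalent. The exponent of $\Pi'$ still divides $N$. We may thus assume that $\dim U\le2$.

Dimension $1$ was treated in Step 1. In dimension $2$, the representation $U\oplus\det U$ is the pullback of the standard representation of $SO(3)$. All representations of $SO(3)$ are real, so \eqref{basic} holds modulo $2\ZZ[[t]]$ for $F\oplus\det F$. Subtracting the result of Step 1 for $\det F$ finishes the proof of (ii).

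\smallskip
\emph{Step 5: dimension $4m+1$.}
Choose a unitary group $G$ and $V\in R(G)$ as at the end of Step 2. Let $H$ be a Hermitian line bundle of degree one on $\CC P^1$, with a Hermitian connection. Then $X\times\CC P^1$ has dimension $4m+3$ and carries a principal $G\times U(1)$-bundle. Let $Y$ be the manifold of dimension $4m+4$ given for it by Theorem \ref{bdry}.

On $\CC P^1$, the Dirac operator twisted by $\Theta_q\otimes H^k$ has index $k$. So the one twisted by $\Theta_q\otimes I(H)$ has index $\beta_1=1$. By \eqref{fix}, \eqref{prod} and Proposition \ref{eta}, modulo $\ZZ[[t]]$ we have
$$\oeta\big(D_X^{\Theta_q\otimes F}\big)\equiv\oeta\big(D_{X\times\CC P^1}^{\Theta_q\otimes J(V)\otimes I(H)}\big)\equiv\frac12\int_Y\Phi(Y)\ch J(V)\ch I(H).$$
The last expression lies in $\MM_{2m+1}(N)$ by Proposition \ref{forms}. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
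Part (i) is Theorem \ref{main}(ii) for the trivial group. For (ii), the boundary of $Y$ consists of $k$ isometric copies of a spin manifold $X$. Write $\oeta(D_X^{\Theta_q})=f+2h$ with $f\in\MM_{4n+2}$ and $h\in\ZZ[[t]]$. By \cite{APS},
$$\mathrm{Ind}\big(D_{Y,+}^{\Theta_q}\big)=\Big(\int_Y\Phi(Y)-kf\Big)-2kh.$$
The term in parentheses lies in $\MM_{4n+2}$. Its coefficients are even integers, because those of the index are.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Use the unitary frame bundle of $E$ or of $E\oplus\CC$, whichever has odd rank. Then $E$ is associated to some $V\in R(G)$ of rank $r$. With $Y$ as in Theorem \ref{bdry}, put
$$g_j=\frac12\int_Y\Phi(Y)\ch_{2j}(V)\in\MM_{2m-2j},\qquad0\le j\le m.$$
Proposition \ref{eta}, applied to $V$ and to $V-r$, gives
\begin{equation}\label{mixed}
\oeta\big(D_X^{\Theta_q\otimes E}\big)\equiv\sum_{j=0}^mg_j,\qquad\rho_q(X,E)\equiv\sum_{j=1}^mg_j\pmod{\ZZ[[t]]}.
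\end{equation}
We show that each condition in the theorem is equivalent to $g_1,\dots,g_m\in\QQ[[t]]$. Recall that each space $\MM_k(N)$ has a basis in $\ZZ[[t]]$ \cite[Section 12.3]{DI}.

Under either condition, there are $N$ and $f\in\MM_{2m}(N)$ with $f+g_1+\dots+g_m\in\QQ[[t]]$. Let $\ell:\CC\to\QQ$ be $\QQ$-linear with $\ell(1)=0$. Applied coefficientwise, $\ell$ preserves every $\MM_k(N)$, and $\ell(f)+\sum_{j\geq1}\ell(g_j)=0$. Nonzero modular forms of distinct weights are linearly independent, so $\ell(g_j)=0$ for $j\ge1$. As $\ell$ is arbitrary, these $g_j$ have rational coefficients.

Conversely, suppose that $g_1,\dots,g_m$ have rational coefficients. Then so does $\rho_q(X,E)$. Choose $N\ge3$ with $Ng_j\in\ZZ[[t]]$ for all $j\ge1$. By \eqref{ck}, $\alpha_0=1$ and $\alpha_{2j}\in1+N\ZZ[[t]]$. So $\sum_jg_j$ is congruent modulo $\ZZ[[t]]$ to $\sum_j\alpha_{2j}g_j$, which lies in $\MM_{2m}(N)$.
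\end{proof}

\section{Sharpness of the Modulus and of the Level}

The ring $\bigoplus_k\MM_{k}$ is the polynomial ring on two forms with integral coefficients,
$$\delta=1+24t+24t^2+96t^3+\cdots,\qquad\varepsilon=t+8t^2+28t^3+\cdots,$$
of weights $2$ and $4$. They are $-8\delta_2$ and $\varepsilon_2$ in the notation of \cite{Liu}. One has $\varphi(K3)=2\delta$ and $\varphi(\mathbf HP^2)=\varepsilon$.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Let $X_0$ be the flat manifold obtained from $T^2\times\RR$ by identifying $(x,s)$ with $(-x,s+1)$. Then $TX_0=\RR\oplus\lambda\oplus\lambda$, where the flat real line bundle $\lambda$ has holonomy $-1$ in the $s$-direction. Take a spin structure that is periodic on $T^2$. We recall the Dirac spectrum (compare \cite{Pf}).

The nonconstant Fourier modes on $T^2$ contribute nonzero eigenvalues in opposite pairs. On the constant modes, the two half-spinors of $T^2$ have monodromies $\ii$ and $-\ii$, and the operator acts on them as $\ii\,\partial_s$ with opposite signs. For a suitable orientation, they contribute two copies of $2\pi(\ZZ+\frac14)$. After twisting by $\lambda$, they contribute two copies of $2\pi(\ZZ+\frac34)$. Both operators are therefore invertible, and
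$$\oeta(D_{X_0})=\tfrac12,\qquad\oeta(D_{X_0}^\lambda)=-\tfrac12.$$
Substituting $\lambda=-1$ in $\Theta_q(TX_0)$, we find
\begin{align*}
\oeta\big(D_{X_0}^{\Theta_q}\big)&=\frac12\prod_{j\ge1}\left(\frac{(1-t^{2j})(1+t^{2j-1})}{(1+t^{2j})(1-t^{2j-1})}\right)^2\\
&=\tfrac12\,(1+4t+4t^2+0\cdot t^3+\cdots)=\tfrac12\delta+h,
\end{align*}
where $h=-10t-10t^2-48t^3+\cdots$.

Let $X=X_0\times(\mathbf HP^2)^n$. The kernel term in \eqref{prod} vanishes, so
$$\oeta\big(D_X^{\Theta_q}\big)=\tfrac12\delta\varepsilon^n+h\varepsilon^n.$$
Suppose that this lies in $\MM_{4n+2}+c\,\ZZ[[t]]$. Then $h\varepsilon^n\equiv f\bmod c\,\ZZ[[t]]$ for some $f=\sum_{j=0}^na_j\delta^{2n+1-2j}\varepsilon^j$. Since $h\varepsilon^n=O(t^{n+1})$, the first $n+1$ coefficients of $f$ lie in $c\ZZ$. Since $\delta^{2n+1-2j}\varepsilon^j=t^j+\cdots$, induction on $j$ gives $a_j\in c\ZZ$. Thus $h\varepsilon^n\in c\,\ZZ[[t]]$. As $\varepsilon/t$ is a unit of $\ZZ[[t]]$, also $h\in c\,\ZZ[[t]]$. So $c$ divides $\gcd(10,48)=2$.
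\end{proof}

For the second part we use a theorem of Katz (\cite[Chapter V]{Ka}; see also \cite[Section I.3]{Go}). Let $p\ge5$ be a prime not dividing $N_0$. Let $f$ and $f'$ be modular forms of weights $k$ and $k'$ over $\Gamma_1(p^sN_0)$, $s\geq0$, with coefficients in $\ZZ_{(p)}$. Then
\begin{equation}\label{katz}
f\equiv f'\bmod p^r\quad\Longrightarrow\quad u^kf\equiv u^{k'}f'\bmod p^r
\end{equation}
for every $u\in\ZZ_p^\times$ with $u\equiv1\bmod p^s$. Indeed, $\ZZ_p^\times$ acts on the ring of generalized $p$-adic modular functions, such a $u$ multiplies $f$ by $u^k$ and $f'$ by $u^{k'}$, and divisibility by $p^r$ in that ring is detected by the Fourier expansion.

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
Let $X_1$ be the quotient of the round $S^3$ by $\ZZ/N\subset SU(2)$. Let $L$ be the flat line bundle given by one of the two weights of $\CC^2$. By \eqref{mixed} with $m=1$, the series $\rho_q(X_1,L)$ is congruent to a constant modulo $\ZZ[[t]]$. The lens space formula \cite{APS,Do} evaluates its constant term as
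$$\rho=\pm\frac1N\sum_{k=1}^{N-1}\frac{1-\cos(2\pi k/N)}{4\sin^2(\pi k/N)}=\pm\frac{N-1}{2N}.$$
Put $X=X_1\times(K3)^{m-1}$. By \eqref{prod},
$$\rho_q(X,L)\equiv\rho\,(2\delta)^{m-1}\pmod{\ZZ[[t]]}.$$

If $N\mid N'$, Theorem \ref{main} gives the asserted membership. Conversely, suppose that $\oeta(D_X^{\Theta_q\otimes L})\in\MM_{2m}(N')+\ZZ[[t]]$. Subtracting the untwisted series, we find $f\in\MM_{2m}(N')$ with $f\equiv\rho\,(2\delta)^{m-1}\bmod\ZZ[[t]]$.

Let $p$ be a prime factor of $N$, so that $p\ge5$. Let $p^r$ and $p^s$ be the exact powers of $p$ dividing $N$ and $N'$. The $p$-adic valuation of $\rho$ is $-r$. Hence $f/\rho$ has coefficients in $\ZZ_{(p)}$, and
$$f/\rho\equiv(2\delta)^{m-1}\pmod{p^r}.$$
The two sides have weights $2m$ and $2m-2$, and their constant terms are units at $p$. By \eqref{katz}, $u^2\equiv1\bmod p^r$ for every unit $u\equiv1\bmod p^s$. If $s=0$, the choice $u=2$ gives $p\mid3$, which is false. So $s\ge1$, and the choice $u=1+p^s$ gives $s\ge r$. Therefore $N\mid N'$.
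\end{proof}

\end{document}
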